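\documentclass[preprint,amsmath,amssymb]{revtex4-2}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\C}{\mathcal{C}}

\begin{document}

\title{Spin-parity entanglement in arbitrary Poincar\'e classes of potentials: sharp bounds and the density matrices of Dirac bound states}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The spin-parity entanglement of stationary Dirac states is analyzed for potentials of all Poincar\'e classes, with no constraint on the couplings and no assumption of homogeneity. For constant potentials, the concurrence of every nondegenerate level is given in closed form, together with a sharp upper bound valid for all eigenstates. For position-dependent potentials, the set of spin-parity density matrices of bound states is determined up to its boundary. The mean velocity must vanish, and every full-rank density matrix with this property is produced, at any energy in the mass gap, by a smooth potential of compact support. The largest concurrence of a bound state with given chirality and spin polarization is found exactly. It never exceeds $1/2$, and this value is attained. A bound state with any point symmetry is separable.
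\end{abstract}

\maketitle

\section{Introduction}

Trapped ions and graphene layers obey effective Dirac equations whose couplings can be adjusted in the laboratory \cite{Lamata,Neto}. The internal structure of Dirac bi-spinors has thereby become relevant well outside high-energy physics. A bi-spinor carries two qubits, the spin and the intrinsic parity \cite{BM}, and it is natural to ask how much entanglement between them an external field can sustain.

Bittencourt and Bernardini \cite{BB} studied this question for the (pseudo)scalar, (pseudo)vector and (pseudo)tensor potentials. Their \textit{ansatz} for the density matrix yields the pure eigenstates and their concurrence under two hypotheses: the potentials are constant, and the couplings obey a constraint that makes the spectrum symmetric. Bernardini and da Rocha \cite{BdR} extended the method to more general two-qubit Hamiltonians, but their entangled eigenstates still require a symmetric spectrum. Localization was proposed in Ref.~\cite{BB} as a further step. It has since been treated, through Wigner functions, for fermions in a uniform magnetic field \cite{B20,SB21,SB24}. We know of no result that covers a general position-dependent potential.

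In this paper both hypotheses are removed. The main result concerns the density matrix $\varrho=\int\psi\psi^\dagger d^3x$ of a bound state. Ehrenfest's theorem forces its mean velocity $\Tr[\varrho\vec\alpha]$ to vanish, and we prove that for full-rank matrices \emph{this is the only restriction}. We also prove that the concurrence of a bound state with chirality $\eta=\langle\gamma_5\rangle$ and polarization $s=|\langle\vec\Sigma\rangle|$ obeys
\begin{equation}
\label{main}
\C[\varrho]\le\frac12\left[\sqrt{1-(|\eta|-s)^2}-\sqrt{1-(|\eta|+s)^2}\right]\le\frac12 ,
\end{equation}
and we construct bound states that attain equality. For constant potentials, the standard polynomial form of the eigenprojectors \cite{GP} extends the formulas of Refs.~\cite{BB,BdR} to all couplings. Beyond that, we obtain a sharp bound on the concurrence that does not require the energies, and the general ultra-relativistic limit.

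The paper proceeds as follows. Sec.~II sets the notation for the potentials. Sec.~III bounds the concurrence in terms of the vector and axial currents. Sec.~IV treats the stationary states case by case, from constant potentials to bound states and periodic potentials. Sec.~V collects the conclusions and the questions left open.

\section{Dirac Hamiltonian and Poincar\'e classes of potentials}

We set $\hbar=c=1$, write $a=|\vec a|$ for any vector, and omit identity matrices when no confusion can arise. With the parity qubit as the first factor,
\begin{equation}
\vec\alpha=\sigma_x\otimes\vec\sigma,\qquad \beta=\sigma_z\otimes I,\qquad
\gamma_5=\sigma_x\otimes I,\qquad \vec\Sigma=I\otimes\vec\sigma,\qquad \vec\gamma=\beta\vec\alpha .
\end{equation}
The Hamiltonian is $H=H_0+V(\vec x)$, where $H_0=\vec\alpha\cdot\vec p+m\beta$ and \cite{Thaller,BB}
\begin{equation}
\label{V}
V=\beta\phi_S+i\beta\gamma_5\mu+(A^0-\vec\alpha\cdot\vec A)+(\vec\Sigma\cdot\vec W-\gamma_5q)
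+(i\vec\gamma\cdot\vec X+\gamma_5\vec\gamma\cdot\vec Y).
\end{equation}
The terms are, in order, the scalar, pseudoscalar, vector, pseudovector and (pseudo)tensor potentials. For anomalous moments $\kappa_a$ and $\chi_a$ one has $\vec X=\kappa_a\vec E+\chi_a\vec B$ and $\vec Y=\kappa_a\vec B-\chi_a\vec E$. The sixteen real functions in Eq.~(\ref{V}) parameterize an arbitrary Hermitian matrix field. All statements refer to a frame in which this field is static.

For constant potentials, absorb $\phi_S$ into $m$ and put $\vec{\mathcal P}=\vec p-\vec A$. Then $\tilde H=H-A^0$ splits into a local part $h$ and a coupling $S$,
\begin{equation}
\label{Ht}
\tilde H=h+S,\qquad h=\vec b\cdot\vec\sigma\otimes I+I\otimes\vec W\cdot\vec\sigma,\qquad
S=\sum_{i,j}K_{ij}\,\sigma_i\otimes\sigma_j .
\end{equation}
Here $\vec b=(-q,-\mu,m)$, and the rows of the real matrix $K$ are $\vec{\mathcal P}$, $-\vec X$ and $-\vec Y$.

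\section{Bi-spinor currents and entanglement}

The spin-parity state of a normalized wave function is obtained by tracing out the position,
\begin{equation}
\label{rho}
\varrho=\int\psi\psi^\dagger d^3x=\frac14\Big[I+\vec r\cdot\vec\sigma\otimes I+I\otimes\vec s\cdot\vec\sigma+\sum_{i,j}t_{ij}\,\sigma_i\otimes\sigma_j\Big].
\end{equation}
For plane waves and Bloch waves the integral is replaced by a spatial average. The vector $\vec s$ is the spin polarization, and $\eta=r_x$ is the chirality. The first row of $t$ is the mean velocity $\vec v=\langle\vec\alpha\rangle$. The other two rows are denoted by $\vec t_y$ and $\vec t_z$.

We use the following properties of the concurrence \cite{Wootters}. It is continuous, convex and invariant under local unitaries. For a pure state, $\C=|\psi^\dagger\Theta\psi|=\sqrt{1-s^2}$, where $\Theta\psi=(\sigma_y\otimes\sigma_y)\psi^*$. If $\varrho=\Phi\Phi^\dagger$ with a $4\times2$ matrix $\Phi$, then $\C$ is the difference of the two singular values of $\Phi^T(\sigma_y\otimes\sigma_y)\Phi$. Equivalently,
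\begin{equation}
\label{rank2}
\C^2=\Delta\big[\Phi^T(\sigma_y\otimes\sigma_y)\Phi\big],\qquad \Delta[N]=\Tr[N^\dagger N]-2|\det N| .
\end{equation}

Let $|R\rangle$ and $|L\rangle$ be the states of the parity qubit with $\sigma_x=+1$ and $-1$. In this chiral basis $\vec\alpha=\mathrm{diag}(\vec\sigma,-\vec\sigma)$, and the diagonal blocks of $\varrho$ are
\begin{equation}
R=\tfrac14\big[1+\eta+(\vec s+\vec v)\cdot\vec\sigma\big],\qquad
L=\tfrac14\big[1-\eta+(\vec s-\vec v)\cdot\vec\sigma\big].
\end{equation}
Their determinants are $D_+/16$ and $D_-/16$, with $D_\pm=(1\pm\eta)^2-|\vec s\pm\vec v|^2$. For a pure state $D_+=D_-=0$, and the sum of these two equations gives
\begin{equation}
\label{pure}
\C^2=v^2-\eta^2 .
\end{equation}

For mixed states this identity is replaced by an inequality. \emph{Every spin-parity density matrix satisfies}
\begin{equation}
\label{lemma}
\C^2\le\frac12\Big[1-\eta^2-s^2+v^2-\sqrt{D_+D_-}\Big].
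\end{equation}
To prove it, note that positivity allows the upper off-diagonal block of $\varrho$ to be written as $R^{1/2}UL^{1/2}$, with $U$ a contraction. Every contraction is a convex combination of unitaries and $\C$ is convex, so it suffices to take $U$ unitary. Then $\varrho=\Phi\Phi^\dagger$, where $\Phi$ has upper block $R^{1/2}$ and lower block $L^{1/2}U^\dagger$. With $\epsilon=i\sigma_y$, Eq.~(\ref{rank2}) becomes
\begin{equation}
\C^2=\Delta[N+N^T],\qquad N=(R^{1/2})^T\epsilon\,L^{1/2}U^\dagger .
\end{equation}
Write $N=N_0+z\epsilon$ with $N_0$ symmetric. Since $\Tr[N^\dagger N]=\Tr[N_0^\dagger N_0]+2|z|^2$ and $\det N=\det N_0+z^2$, the triangle inequality gives $\Delta[N_0]\le\Delta[N]$. Hence $\C^2=4\Delta[N_0]\le4\Delta[N]$. Finally,
\begin{equation}
\Tr[N^\dagger N]=\Tr[R\,\mathrm{adj}\,L]=\frac{1-\eta^2-s^2+v^2}{8},\qquad
|\det N|=\frac{\sqrt{D_+D_-}}{16},
\end{equation}
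which proves Eq.~(\ref{lemma}). A bound of similar kind, in terms of the Bloch lengths $r$ and $s$, was obtained in Ref.~\cite{Liu}. The dependence on $\vec v$ is what will matter here.

A cruder bound involves the velocity alone. Verstraete and Verschelde \cite{VV} showed that $\C[\varrho]\le\max\phi^\dagger\varrho\phi$, the maximum being over maximally entangled unit vectors $\phi$. By Eq.~(\ref{pure}), the velocity of such a $\phi$ is a unit vector $\vec n$, so that $\phi\phi^\dagger\le(1+\vec\alpha\cdot\vec n)/2$. Therefore
\begin{equation}
\label{drift}
\C[\varrho]\le\frac{1+v}{2}.
\end{equation}

\section{Density matrices of the stationary states}

Let $\vec j=\psi^\dagger\vec\alpha\psi$ be the current of a smooth spinor field, and put $\varphi=(\lambda-H_0)\psi$ for real $\lambda$. The equation $H\psi=\lambda\psi$ reads $V\psi=\varphi$, and
\begin{equation}
\label{div}
2\,\mathrm{Im}\,\psi^\dagger\varphi=\vec\nabla\cdot\vec j .
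\end{equation}
A stationary state thus has a divergence-free current. Conversely, if $\psi$ has no zeros and $\vec\nabla\cdot\vec j=0$, then
\begin{equation}
\label{inv}
V=\frac{\varphi\psi^\dagger+\psi\varphi^\dagger}{|\psi|^2}-\frac{\psi^\dagger\varphi}{|\psi|^4}\,\psi\psi^\dagger
\end{equation}
is Hermitian and satisfies $V\psi=\varphi$. Reading off a potential from a prescribed spinor is a familiar device for electromagnetic couplings \cite{OS,CF}. It will be used here to show that the bounds are attained.

\subsection*{Case of constant potentials.}

Let $K^c$ be the cofactor matrix of $K$. Squaring Eq.~(\ref{Ht}) gives $\tilde H^2=c_1+2\mathcal O$, where
\begin{equation}
\mathcal O=(K\vec W)\cdot\vec\sigma\otimes I+I\otimes(K^T\vec b)\cdot\vec\sigma
+\sum_{i,j}(b_iW_j-K^c_{ij})\,\sigma_i\otimes\sigma_j .
\end{equation}
The invariants of $\tilde H$ are then
\begin{align}
c_1&=\tfrac14\Tr\tilde H^2=b^2+W^2+\Tr[K^TK],\nonumber\\
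c_2&=\tfrac14\Tr\mathcal O^2=|K\vec W|^2+|K^T\vec b|^2+b^2W^2+\Tr[(K^c)^TK^c]-2\,\vec b\cdot K^c\vec W,\label{cs}\\
c_3&=\tfrac1{24}\Tr\tilde H^3=\vec b\cdot K\vec W-\det K ,\nonumber
\end{align}
and Newton's identities give
\begin{equation}
\label{F}
F(z)=\det(z-\tilde H)=(z^2-c_1)^2-4c_2-8c_3z .
\end{equation}
For a simple root $\lambda$, the eigenprojector is the polynomial $F(z)/[(z-\lambda)F'(\lambda)]$ evaluated at $\tilde H$ \cite{GP},
\begin{equation}
\label{proj}
\varrho_\lambda=\frac{(\lambda^2-c_1+2\mathcal O)(\lambda+\tilde H)-8c_3}{4\,[\lambda(\lambda^2-c_1)-2c_3]} .
\end{equation}
The Hellmann--Feynman relation $\vec s=\partial\lambda/\partial\vec W=-(\partial F/\partial\vec W)/F'(\lambda)$ then yields
\begin{equation}
\label{bloch}
\C=\sqrt{1-s^2},\qquad
\vec s=\frac{(\lambda^2-c_1+2b^2)\vec W+2K^T(K\vec W+\lambda\vec b)-2(K^c)^T\vec b}{\lambda(\lambda^2-c_1)-2c_3}.
\end{equation}
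For $c_3=0$, Eq.~(\ref{proj}) factorizes into the \textit{ansatz} of Refs.~\cite{BB,BdR}. That condition fails for generic couplings, since
\begin{equation}
c_3=(\mu\vec X-m\vec Y-q\vec{\mathcal P})\cdot\vec W-\vec{\mathcal P}\cdot(\vec X\times\vec Y).
\end{equation}

The size of the concurrence can be controlled without solving the quartic equation. Let $\tau$ be the sum of the two largest singular values of $K$, and let $\delta=|b-W|=|\sqrt{m^2+\mu^2+q^2}-W|$. \emph{If $(\tau,\delta)\ne(0,0)$, every eigenvector of $\tilde H$, degenerate or not, satisfies}
\begin{equation}
\label{sharp}
\C\le\frac{\tau}{\sqrt{\tau^2+\delta^2}} .
\end{equation}
\emph{For any $K$, $b$ and $W$, equality occurs for suitable directions of $\vec b$ and $\vec W$.} That a local gap limits the entanglement of eigenstates is known in a general setting \cite{DN}. Eq.~(\ref{sharp}) gives the exact limit for bi-spinors.

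For the proof, use local rotations to bring $K$ to the form $\mathrm{diag}(k_1,k_2,k_3)$ with $k_1\ge k_2\ge|k_3|$. The eigenvalues of $S+k_3$ are $\pm\tau$ and $2k_3\pm(k_1-k_2)$. After adding $k_3$ to both $S$ and $\lambda$, we may therefore assume $S^2\le\tau^2$. Also $h^2\ge\delta^2$, because $h$ has eigenvalues $\pm b\pm W$.

Fix the phase of the unit eigenvector $\psi$ so that $\psi^\dagger\Theta\psi=\C$. The map $\Theta$ commutes with $S$ and anticommutes with $h$, so $(S-h)\Theta\psi=\lambda\Theta\psi$. If $\C=1$, then $\Theta\psi=\psi$, whence $h\psi=0$ and $\delta=0$, in agreement with Eq.~(\ref{sharp}). If $0<\C<1$, the unit vectors $\psi_\pm=(\psi\pm\Theta\psi)/\sqrt{2(1\pm\C)}$ obey
\begin{equation}
\label{pm}
h\psi_+=-\nu\,(S-\lambda)\psi_-,\qquad h\psi_-=-\nu^{-1}(S-\lambda)\psi_+,\qquad \nu=\sqrt{\frac{1-\C}{1+\C}} .
\end{equation}
Put $S_\pm=\psi_\pm^\dagger S\psi_\pm$ and $\omega=\psi_-^\dagger h\psi_+$. By Eq.~(\ref{pm}), $\omega$ is real, $S_--\lambda=-\omega/\nu$ and $S_+-\lambda=-\nu\omega$. It follows that
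\begin{equation}
\omega=a\,(S_+-S_-),\qquad a=\frac{\nu}{1-\nu^2}=\frac{\sqrt{1-\C^2}}{2\C}\ge\nu .
\end{equation}
Consequently,
\begin{equation}
\delta^2\le|h\psi_+|^2=\omega^2+\nu^2\big(|S\psi_-|^2-S_-^2\big)\le a^2\big(S_+^2-2S_+S_-+\tau^2\big)\le4a^2\tau^2,
\end{equation}
which is Eq.~(\ref{sharp}). To attain it, point $\vec b$ and $\vec W$ along the third axes of the rotated frames. On the subspace $\sigma_z\otimes\sigma_z=-1$, $\tilde H$ then acts as $-k_3+(b-W)\sigma_z+\tau\sigma_x$, and both eigenvectors have $\C=\tau/\sqrt{\tau^2+\delta^2}$.

By convexity, Eq.~(\ref{sharp}) also holds for thermal states at fixed momentum. In particular, a maximally entangled eigenstate can exist only if
\begin{equation}
\label{res}
W^2-q^2=m^2+\mu^2,
\end{equation}
whatever the momentum and the tensor fields. The maximally entangled configurations found at finite momentum in Ref.~\cite{BB} are instances of this condition.

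\subsection*{Case $\mathcal P\to\infty$.}

Keep the constant couplings and the direction of $\vec{\mathcal P}$ fixed. Consider the two levels with $\lambda/\mathcal P\to\pm1$, and put
\begin{equation}
\vec n=\pm\vec{\mathcal P}/\mathcal P,\qquad \vec f=\vec X-(\vec n\cdot\vec X)\vec n+\vec n\times\vec Y .
\end{equation}
\emph{Provided the denominator is not zero, both levels have}
\begin{equation}
\label{UR}
\lim_{\mathcal P\to\infty}\C^2=\frac{f^2}{f^2+(\vec n\cdot\vec W-q)^2}.
\end{equation}
Indeed, by degenerate perturbation theory the limiting eigenvectors diagonalize the projection of $\tilde H-\vec\alpha\cdot\vec{\mathcal P}$ onto the subspace $\vec\alpha\cdot\vec n=1$, if that projection has distinct eigenvalues. Terms that anticommute with $\vec\alpha\cdot\vec n$ project to zero. On the subspace one has $\vec\Sigma\cdot\vec n=\gamma_5$ and, for $\vec Y\perp\vec n$, $\sigma_z\otimes\vec Y\cdot\vec\sigma=\sigma_y\otimes(\vec n\times\vec Y)\cdot\vec\sigma$. The projection is therefore
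\begin{equation}
(\vec n\cdot\vec W-q)\,\gamma_5-\sigma_y\otimes\vec f\cdot\vec\sigma .
\end{equation}
Its two terms anticommute, so its eigenvalues are distinct and its eigenvectors have $\eta^2=(\vec n\cdot\vec W-q)^2/[f^2+(\vec n\cdot\vec W-q)^2]$. Since they also have $v=1$, Eq.~(\ref{pure}) gives Eq.~(\ref{UR}). For $\chi_a=0$, the vector $\vec f$ is proportional to the transverse part of $\vec E+\vec n\times\vec B$.

\subsection*{Case of bound states.}

Now let $V(\vec x)$ be arbitrary. We assume only that $H$ is symmetric on a domain that is stable under multiplication by smooth functions of compact support. This covers the usual Sobolev domain as well as local boundary conditions of the bag type. A bound state is a normalized eigenfunction in this domain.

For a real test function $\vartheta$ one has $0=\langle\psi|\,i[H,\vartheta]\,|\psi\rangle=\int\vec j\cdot\vec\nabla\vartheta\,d^3x$. Choose $\vartheta=x_k\theta(\vec x/\ell)$, with a cutoff $\theta$ equal to $1$ near the origin. As $\ell\to\infty$, the gradient $\vec\nabla\vartheta$ stays bounded and tends pointwise to the $k$-th unit vector. Since $j\le|\psi|^2$, dominated convergence gives the Ehrenfest identity
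\begin{equation}
\label{v0}
\vec v=\int\vec j\,d^3x=0 .
\end{equation}
Positivity of $R$ and $L$ now requires $|\eta|+s\le1$. The two numbers $1-(|\eta|\mp s)^2$ have product $D_+D_-$ and mean $1-\eta^2-s^2$. The right-hand side of Eq.~(\ref{lemma}) is thus a perfect square, and \emph{every bound state, and every mixture of bound states, obeys Eq.~(\ref{main})}. The value $1/2$ is possible only for $|\eta|=s=1/2$.

The bound is trivially an equality when $\eta=0$. \emph{For every $\eta\ne0$ and $0\le s\le1-|\eta|$, some smooth bounded potential has a bound state that saturates the first inequality of Eq.~(\ref{main}).} To see this, let $R_\pm=(1+\eta\pm s)/4$ and $L_\pm=(1-\eta\pm s)/4$, and let $\Phi$ be the matrix with columns
\begin{equation}
\sqrt{R_+}\,|R\!\uparrow\rangle+\sqrt{L_-}\,|L\!\downarrow\rangle,\qquad
\sqrt{R_-}\,|R\!\downarrow\rangle+\sqrt{L_+}\,|L\!\uparrow\rangle .
\end{equation}
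Direct multiplication gives $\Phi^\dagger\Phi=I/2$ and $\Phi^\dagger\alpha_k\Phi=d_k\sigma_k$, with
\begin{equation}
d_{1,2}=\sqrt{R_+R_-}\mp\sqrt{L_+L_-},\qquad d_3=\tfrac12,\qquad d_1d_2=\eta/4\ne0 .
\end{equation}
We combine $\Phi$ with the zero mode of Loss and Yau \cite{LY},
\begin{equation}
\zeta(\vec y)=\frac{1+i\vec\sigma\cdot\vec y}{(1+y^2)^{3/2}}\,|\!\uparrow\rangle,\qquad
-i\vec\sigma\cdot\vec\nabla\zeta=\frac{3\zeta}{1+y^2},\qquad |\zeta|=\frac1{1+y^2}.
\end{equation}
The differential equation shows that $\zeta^\dagger\vec\sigma\zeta$ is divergence free. Its integral vanishes as in Eq.~(\ref{v0}), so $\int\zeta\zeta^\dagger d^3y$ is a multiple of the identity.

Set $\psi(\vec x)=\Phi\,\zeta(x_1/d_1,x_2/d_2,x_3/d_3)$. Its current $j_k=d_k\zeta^\dagger\sigma_k\zeta$ is divergence free, it has no zeros, and $|\vec\nabla\psi|/|\psi|$ is bounded. Eq.~(\ref{inv}) therefore provides a smooth bounded potential with eigenfunction $\psi$. After normalization $\varrho=\Phi\Phi^\dagger$, which has chirality $\eta$ and polarization $s$. By Eq.~(\ref{rank2}) its concurrence is $2|\sqrt{R_+L_-}-\sqrt{R_-L_+}|$, and this equals the middle member of Eq.~(\ref{main}).

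Separability can also be decided exactly. \emph{A bound state is entangled if and only if}
\begin{equation}
\label{crit}
\eta\;\vec s\cdot(\vec t_y\times\vec t_z)>16\det\varrho .
\end{equation}
We use the theorem that a two-qubit state is entangled if and only if its partial transpose $\varrho^\Gamma$ has negative determinant \cite{ADH}. Up to a local unitary, the partial transposition is $(\vec s,t)\to(-\vec s,-t)$. Moreover, $\det(4\varrho)$ equals $F(-1)$ with $(\vec b,\vec W,K)$ replaced by $(\vec r,\vec s,t)$. Eqs.~(\ref{cs}) and (\ref{F}) then reproduce an identity known from steering ellipsoids \cite{Jevtic},
\begin{equation}
\det\varrho^\Gamma=\det\varrho+\tfrac1{16}\big(\det t-\vec r\cdot t^c\vec s\,\big).
\end{equation}
For $\vec v=0$ one has $\det t=0$, and the rows of $t^c$ are $\vec t_y\times\vec t_z$, $0$ and $0$. This proves Eq.~(\ref{crit}).

It follows that \emph{a bound state is separable if it is invariant, up to a phase or a gauge transformation, under any element of $\mathrm O(3)$ other than the identity.} Invariance under a rotation forces $\vec s$, $\vec t_y$ and $\vec t_z$ onto its axis. An improper transformation acts on spinors by $\beta$ times a spin rotation, which anticommutes with $\gamma_5$, and so it forces $\eta=0$. Either way, the left-hand side of Eq.~(\ref{crit}) vanishes. This applies to all bound states of definite parity or definite $J_z$, and to all nondegenerate levels of a potential with a point symmetry.

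Bound states are also separable when $H$ commutes with $\gamma_5$, as it does for massless fermions in vector and pseudovector potentials. Eq.~(\ref{v0}) then holds for each of the eigenfunctions $(1\pm\gamma_5)\psi$, and this gives $\vec s=0$.

Finally, no bound state violates the CHSH inequality between spin and parity. The singular values of $t$ are $t_1$, $t_2$ and $0$, so the positive matrix $(\varrho+\Theta\varrho\Theta)/2$ has eigenvalues $(1\pm t_1\pm t_2)/4$. Hence $t_1+t_2\le1$, whereas a violation requires $t_1^2+t_2^2>1$ \cite{HHH}.

\subsection*{Case of compactly supported potentials.}

We now prove the converse of Eq.~(\ref{v0}). \emph{Let $m>0$ and $-m<\lambda<m$, and let $\varrho$ be a positive-definite density matrix with $\Tr[\varrho\vec\alpha]=0$. There is a smooth potential of compact support, with $\vec X=\vec Y=0$, that has an exponentially decaying bound state of energy $\lambda$ whose spin-parity density matrix is exactly $\varrho$.}

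The proof has five steps. It uses the description of a spinor as the boost of a spinor at rest \cite{Hestenes}, and the laminated fields of the theory of compensated compactness \cite{Tartar}. Physically, the particle is made to run back and forth along thin layers, with a different bi-spinor in each direction.

\medskip
\noindent\textit{(i) Spinors with a prescribed current.} Let $\mathcal N$ be the set of unit spinors with zero current. In the chiral basis, the current vanishes exactly when the two chiral components differ by a phase. Thus $\mathcal N\simeq S^1\times S^3$ is compact and connected, and its elements are the products $u\otimes\xi$ with $u^\dagger\sigma_xu=0$. For $\vec J\in\mathbb R^3$, $M\ge0$ and $w\in\mathcal N$, define
\begin{equation}
\label{boost}
\Psi(\vec J,M,w)=\Lambda w,\qquad \Lambda=\frac{J_0+M+\vec\alpha\cdot\vec J}{\sqrt{2(J_0+M)}},\qquad J_0=\sqrt{M^2+J^2},
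\end{equation}
with $\Psi(0,0,w)=0$. The anticommutation relations imply
\begin{equation}
\label{cliff}
(\vec\alpha\cdot\vec J)\,\alpha_k\,(\vec\alpha\cdot\vec J)=2J_k\,\vec\alpha\cdot\vec J-J^2\alpha_k ,
\end{equation}
and one finds $|\Psi|^2=J_0$ and $\Psi^\dagger\vec\alpha\Psi=\vec J$. The map $\Psi$ is continuous, and $\Psi(c\vec J,cM,w)=\sqrt c\,\Psi(\vec J,M,w)$ for $c\ge0$. For $M>0$ it is smooth and $\Lambda$ is invertible.

Every spinor $\phi$ has this form. Take $\vec J=\phi^\dagger\vec\alpha\phi$, $J_0=|\phi|^2$ and $M^2=J_0^2-J^2$. If $M>0$, then $w=\Lambda^{-1}\phi$ is proportional to $(J_0+M-\vec\alpha\cdot\vec J)\phi$, whose current is
\begin{equation}
\big[(J_0+M)^2-2J_0(J_0+M)+J^2\big]\vec J=0 .
\end{equation}
The relation $|\Lambda w|^2=J_0|w|^2$ then shows that $|w|=1$. Spinors with $M>0$ are dense, so the case $M=0$ follows from the compactness of $\mathcal N$.

\medskip
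\noindent\textit{(ii) Matrices of rank at most two.} Let $Q$ be the open unit cube centered at the origin, and let $w_0=(1,0,0,0)^T\in\mathcal N$ in the representation of Sec.~II. Call a field $\Psi(\vec J(\vec x),M(\vec x),w(\vec x))$ on $Q$ \emph{admissible} if $\vec J$, $M$ and $w$ are smooth, $M>0$, $\vec\nabla\cdot\vec J=0$, and $(\vec J,M,w)=(0,1,w_0)$ near $\partial Q$. Define
\begin{equation}
\mathcal G=\Big\{\int_Q\Psi\Psi^\dagger d^3x:\ \Psi\ \text{admissible}\Big\},\qquad
\mathcal K=\big\{G\ge0:\ \Tr[G\vec\alpha]=0\big\}.
\end{equation}
A divergence-free field of compact support has zero integral, so $\mathcal G\subset\mathcal K$. We claim that every $G\in\mathcal K$ of rank at most two lies in the closure $\overline{\mathcal G}$.

Write $G=\phi_+\phi_+^\dagger+\phi_-\phi_-^\dagger$. The two spinors have opposite currents, so $\phi_\pm=\Psi(\pm\vec J,M_\pm,w_\pm)$ by step (i). Choose a unit vector $\vec k\perp\vec J$ and a smooth function $\theta\ge0$, compactly supported in $Q$, with $\int\theta\,d^3x=\pi$. Put $u_n=\theta\sin(n\vec k\cdot\vec x)$ and
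\begin{equation}
\vec J_n=\frac1n\vec\nabla\times\big[\theta\cos(n\vec k\cdot\vec x)\,\vec k\times\vec J\,\big]=u_n\vec J+O(1/n),
\end{equation}
where the error is uniform in $\vec x$. Let $(M_n,w_n)=(|u_n|M_+,w_+)$ where $u_n\ge0$, and $(M_n,w_n)=(|u_n|M_-,w_-)$ elsewhere. By homogeneity and uniform continuity on compact sets, $\Psi_n=\Psi(\vec J_n,M_n,w_n)$ satisfies
\begin{equation}
\Psi_n\Psi_n^\dagger=\max(u_n,0)\,\phi_+\phi_+^\dagger+\max(-u_n,0)\,\phi_-\phi_-^\dagger+o(1)
\end{equation}
uniformly. The positive and negative parts of the sine both have mean $1/\pi$, so $\int_Q\Psi_n\Psi_n^\dagger d^3x\to G$.

It remains to smooth $\Psi_n$ at fixed $n$, leaving $\vec J_n$ unchanged. Approximate $M_n$, boundedly and almost everywhere, by smooth positive functions equal to $1$ near $\partial Q$. Next take a smooth path $[-1,1]\to\mathcal N$ that passes through $w_-$, $w_0$ and $w_+$ at $-1$, $0$ and $1$. Compose it with smooth functions $Q\to[-1,1]$ of compact support that tend almost everywhere to $1$ where $u_n\ge0$ and to $-1$ elsewhere. The resulting fields are admissible. Dominated convergence gives $\int_Q\Psi_n\Psi_n^\dagger d^3x\in\overline{\mathcal G}$, and the claim follows.

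\medskip
\noindent\textit{(iii) Every positive-definite $G\in\mathcal K$ belongs to $\mathcal G$.} The unit-trace elements of $\mathcal K$ form a compact convex set, defined by positivity and four linear equations. Its extreme points have rank at most two. Indeed, the Hermitian matrices supported on a range of dimension three or more form a space of dimension at least nine. One of them is nonzero and solves the four homogeneous equations, and a small multiple of it can be added with either sign.

By step (ii), the convex hull of $\mathcal G$ is therefore dense in $\mathcal K$. A convex set has the same relative interior as its closure, so this hull contains all positive-definite elements of $\mathcal K$. Applying this to $(G-\varepsilon w_0w_0^\dagger)/(1-\varepsilon)$, with small $\varepsilon>0$, gives a finite sum
\begin{equation}
\label{hull}
G=\varepsilon\,w_0w_0^\dagger+\sum_ip_iG_i,\qquad G_i\in\mathcal G,\quad p_i>0,\quad\sum_ip_i=1-\varepsilon .
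\end{equation}
Divide $Q$ into $\ell^3$ equal cubes. For large $\ell$, one can reserve $n_i>p_i\ell^3$ of them for each index $i$. In each of these, place a copy of the field that produces $G_i$, with its argument rescaled so that it occupies a cube of volume $p_i/n_i$. Set the field equal to $w_0$ on the rest of $Q$. Translations and dilations preserve $\vec\nabla\cdot\vec J=0$, so the result is admissible, and by Eq.~(\ref{hull}) its integral is $G$.

\medskip
\noindent\textit{(iv) The exterior.} Let $g(\vec x)$ be smooth and positive, equal to $1$ for $x\le1$ and to $e^{-x\sqrt{m^2-\lambda^2}}/x$ for $x\ge2$. In the representation of Sec.~II, set
\begin{equation}
\psi_0=\begin{pmatrix}g\,|\!\uparrow\rangle\\[1mm] -i(\lambda+m)^{-1}\,\vec\sigma\cdot\vec\nabla g\,|\!\uparrow\rangle\end{pmatrix},\qquad
V_0=\frac{\nabla^2g-(m^2-\lambda^2)g}{(\lambda+m)\,g}\;\frac{1+\beta}{2}.
\end{equation}
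Substitution shows that $(H_0+V_0)\psi_0=\lambda\psi_0$. The potential $V_0$ is smooth, vanishes for $x\ge2$, and has only scalar and vector parts. On a neighborhood of $Q$ one has $\psi_0=w_0$, which carries no current. Hence $G_0=\int_{\mathbb R^3\setminus Q}\psi_0\psi_0^\dagger d^3x$ lies in $\mathcal K$, by Eq.~(\ref{v0}).

Choose $c$ so large that $c\varrho-G_0$ is positive definite. By step (iii), it is the integral of an admissible field. Let $\psi$ be this field in $Q$ and $\psi_0$ outside. Then $\psi$ is smooth and exponentially decaying, its current is divergence free, and $\int\psi\psi^\dagger d^3x=c\varrho$.

\medskip
\noindent\textit{(v) The potential.} The spinor $\varphi_1=(\lambda-H_0-V_0)\psi$ is smooth and compactly supported in $Q$, and $\psi^\dagger\varphi_1$ is real by Eq.~(\ref{div}). We must solve $V_1\psi=\varphi_1$ in the space $\mathcal V$ of potentials with no tensor part. This is the real span of $I$, $\vec\alpha$, $\gamma_5$, $\gamma_5\vec\alpha$, $\beta$ and $i\beta\gamma_5$. Equivalently, its elements are $h_1\otimes I+I\otimes h_2+\sigma_x\otimes h_3$ with Hermitian $h_i$.

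In $Q$ we have $\psi=\Lambda w$ with $\Lambda$ invertible, so the equation reads $(\Lambda V_1\Lambda)w=\Lambda\varphi_1$, where $w^\dagger\Lambda\varphi_1$ is real. The map $V_1\mapsto\Lambda V_1\Lambda$ is a bijection of $\mathcal V$. This follows from Eq.~(\ref{cliff}), since $\vec\alpha$ commutes with $\gamma_5$ and anticommutes with $\beta$.

Now write $w=u\otimes\xi$, and recall that $\sigma_xu$ is orthogonal to $u$. Acting on $w$, the three terms of an element of $\mathcal V$ produce all complex multiples of $u^\perp\otimes\xi$, $u\otimes\xi^\perp$ and $u^\perp\otimes\xi^\perp$, and all real multiples of $w$. Thus $\mathcal Vw$ consists exactly of the spinors whose overlap with $w$ is real, and the equation is solvable at each point. The real-linear map $V_1\mapsto V_1\psi(\vec x)$ has constant rank seven. Its least-norm solution is therefore smooth in $\vec x$, and it vanishes wherever $\varphi_1$ does. The potential $V_0+V_1$ and the eigenfunction $\psi/\sqrt c$ have all the required properties, which completes the proof.

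\medskip
Together with Eq.~(\ref{v0}), this shows that the closure of the set of bound-state density matrices is precisely the twelve-dimensional convex set $\{\varrho:\Tr[\varrho\vec\alpha]=0\}$. By continuity, Eq.~(\ref{main}) cannot be improved even for smooth potentials of compact support at a prescribed energy in the gap.

\subsection*{Case of periodic potentials.}

For a nondegenerate Bloch band $\lambda(\vec k)$, the Hellmann--Feynman relation identifies $\vec v$ with the group velocity. Eq.~(\ref{drift}) then gives $\C\le(1+|\vec\nabla_k\lambda|)/2$, so the limit $1/2$ also holds at band extrema and on flat bands.

Periodic stationary states attain Eq.~(\ref{drift}) for every $0\le v<1$. Let $\phi_B=(|R\!\uparrow\rangle+|L\!\downarrow\rangle)/\sqrt2$ and
\begin{equation}
\psi=\sqrt{1+v}\,\cos x_2\;\phi_B+\sqrt{1-v}\,\sin x_2\;|R\!\downarrow\rangle .
\end{equation}
This field has no zeros, depends only on $x_2$, and has $j_2=0$. It is thus a stationary state of the smooth periodic potential (\ref{inv}). Its spatial average is
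\begin{equation}
\varrho=\frac{1+v}2\,\phi_B\phi_B^\dagger+\frac{1-v}2\,|R\!\downarrow\rangle\langle R\!\downarrow| ,
\end{equation}
which has velocity $(0,0,v)$ and, by Eq.~(\ref{rank2}), concurrence $(1+v)/2$.

\section{Discussion and Conclusions}

The two hypotheses behind the results of Ref.~\cite{BB} play different roles. The constraint on the couplings is technical, and Eqs.~(\ref{proj}) and (\ref{bloch}) dispense with it. All constant potentials then obey the sharp bound (\ref{sharp}), which confines maximal entanglement to the surface (\ref{res}).

Homogeneity, in contrast, changes the physics. A plane wave can be maximally entangled, but no static potential can give a bound state a concurrence above $1/2$. An entangled bound state must be chiral, polarized and free of every point symmetry. The construction of Sec.~IV also shows that the list of general restrictions is complete: any closed condition on $\varrho$ that holds for all bound states follows from positivity and $\vec v=0$.

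These statements concern measurements of spin and parity that do not resolve the position. They do not limit the position-resolved or phase-space-resolved correlations studied in Refs.~\cite{B20,SB21}. In a quantum simulation of the three-dimensional Dirac equation \cite{Lamata}, the matrix (\ref{rho}) is the state of the four internal levels of the ion, so Eqs.~(\ref{main}) and (\ref{crit}) involve only internal observables.

Two questions remain open. We have not determined which singular density matrices are attained exactly by potentials of compact support. Nor have we found the largest concurrence of a massive fermion bound by a minimally coupled electromagnetic field alone. Eq.~(\ref{main}) applies to that case, but the potentials used here to approach it draw on other Poincar\'e classes as well.

\end{document}
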